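\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{The}[Def]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{abstract}
We study ions drifting in their own electric field. This is the Nernst-Planck-Poisson system without diffusion, which governs the initial layer of the quasineutral limit. For two species a maximum principle keeps the densities bounded. We show that whenever the signed mobilities take four different values and both signs, there are compactly supported H\"older continuous data, in every dimension, for which the densities blow up in finite time. On the line and with an applied field three values suffice, and this is optimal. For the full Nernst-Planck-Poisson system, with fixed data and fixed diffusivities, it follows that the concentrations can exceed a negative power of the Debye length. The singular solutions move slowly along the manifold of neutral equilibria. Their motion is restricted by a single Pfaffian inequality, which turns out to be non-integrable.
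\end{abstract}

\title[Blow-up in space charge transport]{Finite-time blow-up in multi-species space charge transport and the quasineutral limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Transport of ions in their own field}
Consider $N$ ionic species in $\R^n$ with \emph{concentrations} $c_i\ge0$, \emph{valences} $z_i\neq0$ and \emph{diffusivities} $D_i>0$. The Nernst-Planck-Poisson system reads
$$\partial_tc_i=D_i\dv(\nabla c_i+z_ic_i\nabla\varphi),\qquad -\e\Delta\varphi=\sum_{j}z_jc_j,$$
where $\e>0$ is the square of the scaled \emph{Debye length}. In electrolytes $\e$ is very small, and a charge imbalance relaxes in a time of order $\e$. We measure time in this unit and introduce the \emph{charge densities} $q_i=|z_i|c_i$, the \emph{signed mobilities} $m_i=D_iz_i$, their signs $\sigma_i$, and the \emph{field} $E=-\e\nabla\varphi$. Then
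\begin{equation}\label{NPP}\tag{NPP}
\partial_tq_i+m_i\dv(q_iE)=\e D_i\Delta q_i,\qquad E=\frac{x}{|S^{n-1}||x|^n}*\rho,\qquad \rho=\sum_j\sigma_jq_j.
\end{equation}
For $\e=0$ we obtain the \emph{drift-Poisson system}
\begin{equation}\label{DP}\tag{DP}
\partial_tq_i+m_i\dv(q_iE)=0,\qquad E=\frac{x}{|S^{n-1}||x|^n}*\rho .
\end{equation}
It describes the initial layer of the quasineutral limit \cite{GLMS}. Equations of this type also arise as high-field limits of kinetic models \cite{NPS} and as mean-field models for vortices \cite{AMS,LZ}.

Along the paths of species $i$, a solution of \eqref{DP} satisfies
\begin{equation}\label{LV}
\dot q_i=-m_iq_i\rho .
\end{equation}
So a species is compressed only where charges of the other sign are in excess. With one species of each sign, the larger of the two densities can therefore not increase. The same maximum principle holds for \eqref{NPP} and gives bounds independent of $\e$. With more species the argument fails, since species of one sign but different mobilities can overtake each other and act together. The electrostatic energy and the entropy $\sum_i|m_i|^{-1}\int q_i\log q_i$ still decrease. The question is whether this purely dissipative system keeps the densities bounded.

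On the line we allow for a uniform \emph{applied field} $E_\infty(t)$. In terms of $M_i(t,x)=\int_{-\infty}^xq_i$ the problem becomes the diagonal hyperbolic system
\begin{equation}\label{H}
\partial_tM_i+m_iE\,\partial_xM_i=0,\qquad E=E_\infty(t)+\sum_j\sigma_jM_j .
\end{equation}
Radial solutions of \eqref{DP} satisfy \eqref{H} with $E_\infty=0$ in the variable $|x|^n/n$.

\subsection{Main results}
We show that the answer is negative. Suppose that the $m_i$ take both signs and at least four different values. Then in every dimension there are compactly supported H\"older continuous data for which the solution of \eqref{DP} \emph{blows up in finite time} (Theorem \ref{thm:four}). There is no forcing, no boundary, and no further condition on the mobilities. For example, the valences may be $\pm1,\pm2$ with equal diffusivities.

If an applied field is admitted, we obtain a complete classification on the line. All solutions of \eqref{H} with bounded densities are global if and only if the $m_i$ have the same sign or take at most two values (Theorem \ref{thm:three}).

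The singularity is also visible in the presence of diffusion. For the data of Theorem \ref{thm:four}, which do not depend on $\e$, there are $T,\delta>0$ such that the solutions of \eqref{NPP} satisfy
$$\sup_{t<T}\|q^\e(t)\|_\infty\ge\e^{-\delta}$$
for all small $\e$ (Theorem \ref{thm:debye}). Hence the \emph{bounds uniform in the Debye length} known for two species do not extend to these electrolytes.

The mechanism is as follows. The constant neutral states $Q$ form a manifold of equilibria, and near such a state the field decays at the rate $\sum_i|m_i|Q_i$. Each particle then travels only a finite distance. We work in a window around the origin which shrinks like this remaining distance. In the window each species emanates from one point, which we call its \emph{core}. Thin depletion zones placed at the cores in the initial data come into view one scale after the other, and they push the state $Q$ slowly along the manifold.

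Zones of enrichment cannot be used in the same way: by \eqref{LV}, they would have been infinitely dense at an earlier time. This sign restriction leaves a single condition on the motion of $Q$,
$$\sum_i\pi_i\,d\log Q_i<0,$$
with explicit positive weights $\pi_i$. For two species it is the maximum principle. For four species the Pfaffian form on the left is \emph{not integrable}. As in Carath\'eodory's discussion of adiabatic accessibility \cite{Car}, a cycle in the composition can then bring the state back to a larger multiple of itself. The cycles become geometrically shorter, and infinitely many of them fit into a finite time.

We do not decide whether \eqref{DP} can blow up from $C^\infty$ data, or with three mobilities and no applied field. Nor do we settle global regularity for \eqref{NPP} at fixed $\e$ in three dimensions.

Let us describe the closest earlier work. Bounded solutions of \eqref{DP} for one species are studied in \cite{BLL,LZ,NPS}, and a signed model in \cite{AMS}. The initial layer for two species is treated in \cite{GLMS}. For two species with diffusion and Dirichlet boundary data, Constantin, Ignatova and Lee \cite{CIL2} prove bounds independent of the Debye length, and they note that such bounds are not known in general. At fixed $\e$, global regularity in three dimensions is proved in \cite{CIL1} for two species and for monovalent species with equal diffusivities. For general mixtures there are global weak solutions \cite{BFPR} and results for small data \cite{AG}.

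In the variables $M_i/|m_i|$, system \eqref{H} with $E_\infty=0$ belongs to the class considered by El Hajj and Monneau \cite{EM}, with the matrix $(m_im_j)$. They construct global continuous solutions with gradients in $L\log L$. Our result shows that Lipschitz continuity can be lost even for this matrix of rank one. Blow-up through infinitely many wave interactions in a shrinking region was found for other hyperbolic systems by Jenssen \cite{Jen}. H\"older data with a small exponent play a central role in Elgindi's work on the Euler equations \cite{Elg}. We use two classical devices: solving backward from times close to the singularity, as in Merle \cite{Mer}, and Lax's way of integrating one wave family across another \cite{Lax}.

Section \ref{sec:form} studies the Pfaffian form and the associated linear profiles. In Section \ref{sec:sol} we prove well-posedness and construct solutions which follow a given path of neutral states. Blow-up and the lower bound for \eqref{NPP} are derived in Section \ref{sec:blow}. The appendix states the local theory of hyperbolic systems that we use.\smallskip

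\textbf{Notations.} A dot denotes a total time derivative, in particular along a characteristic. The constants $C$ and $c$ may change from line to line. We write
$$\kappa(Q)=\sum_i|m_i|Q_i,\qquad \M=\Big\{(Q,\lambda)\in(0,\infty)^{N+1}:\ \sum_i\sigma_iQ_i=0,\ \lambda\ge\kappa(Q)\Big\},$$
and $\M_0$ is the subset where $\lambda=\kappa(Q)$. The number $\lambda$ will be the decay rate of the field. States with $\lambda>\kappa(Q)$ require an applied field.

\section{A Pfaffian form on the neutral states}\label{sec:form}

In this section the $m_i$ are pairwise distinct and take both signs. For $(Q,\lambda)\in\M$ put $a_i=|m_i|Q_i/\lambda$. Then
\begin{equation}\label{a}
a_i>0,\qquad\sum_ia_i\le1,\qquad\sum_i\frac{a_i}{m_i}=0,
\end{equation}
and $\sum_ia_i=1$ on $\M_0$. The \emph{cores} are the points $\xi_i=-m_i$. Let $J=(\xi_-,\xi_+)$ be the component of $\R\setminus\{\xi_1,\dots,\xi_N\}$ which contains $0$. Define
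$$W(\xi)=\prod_j\Big|1+\frac{\xi}{m_j}\Big|^{a_j},\qquad g_i(\xi)=\frac{a_i}{m_i(\xi+m_i)},\qquad \omega_i=\int_JWg_i\,d\xi .$$
The functions $Wg_i$ are locally integrable on $\R$ and positive on $J$, so $\omega_i>0$. By \eqref{a}, and since $W(\xi_\pm)=0$,
\begin{equation}\label{W}
\frac{W'}{W}=\sum_im_ig_i=-\xi\sum_ig_i,\qquad\quad \sum_im_i\omega_i=0 .
\end{equation}
We consider the form
$$\Theta=\sum_i\pi_i\,d\log Q_i,\qquad \pi_i=\omega_i\Big/\sum_j\omega_j .$$
Its coefficients are smooth and do not change when $(Q,\lambda)$ is multiplied by a positive number.

\begin{Def}
A smooth map $(Q,\lambda)\colon\R\to\M$ is an \emph{admissible path} if there is $\beta>1$ such that, for all $\tau$,
$$(Q,\lambda)(\tau+1)=\beta\,(Q,\lambda)(\tau)\qquad\text{and}\qquad\sum_i\omega_i\gamma_i<0,\quad\text{where }\gamma_i=Q_i'/Q_i .$$
\end{Def}

\begin{Lem}\label{lem:path}
If $N=3$, there is an admissible path in $\M$. If $N=4$, there is an admissible path in $\M_0$.
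\end{Lem}

\begin{proof}
\emph{Step 1.} It suffices to find a closed piecewise smooth curve in $\M$, respectively $\M_0$, with $\oint\Theta\neq0$. Indeed, parametrize it as a smooth $1$-periodic map $(\bar Q,\bar\lambda)$, oriented so that $\oint\Theta=-2\vartheta<0$. Put
$$(Q,\lambda)=e^{\chi}(\bar Q,\bar\lambda),\qquad \chi'=-\vartheta-\sum_i\pi_i\bar Q_i'/\bar Q_i .$$
Then $\sum_i\pi_i\gamma_i=-\vartheta$ and $\beta=e^\vartheta$.

Changing the signs of all $m_i$ does not change the $\omega_i$. So we may assume that at least two $m_i$ are positive. Let $m_1=m$ be the smallest positive one and $m_2=-b$ the largest negative one. Then $J=(-m,b)$.

\emph{Step 2.} Let $N=3$, $Q=(\theta,1,1-\theta)$ and $\lambda=\nu\kappa(Q)$, with $0<\theta<1$ and $\nu\ge1$. Then $\Theta=\psi(\theta,\nu)\,d\theta$, where $\psi=\pi_1/\theta-\pi_3/(1-\theta)$. From \eqref{W} and $\sum_i\pi_i=1$ we get
$$(m+b)\pi_1+(m_3+b)\pi_3=b .$$
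Hence $\theta\psi<b/(m+b)$. As $\nu\to\infty$ all $a_i$ tend to zero. Then $\omega_3\to0$, while $\omega_1\ge c\int_{-m}^0a_1(\xi+m)^{a_1-1}d\xi\ge c$. Thus $\pi_3\to0$ and $\theta\psi\to b/(m+b)$. So $\psi$ depends on $\nu$, and $\oint\Theta\ne0$ for the boundary of a suitable rectangle in the $(\theta,\nu)$-plane.

\emph{Step 3.} Let $N=4$. In $\R^3$ consider the line
$$a_2+a_3+a_4=1,\qquad \frac{a_2}{m_2}+\frac{a_3}{m_3}+\frac{a_4}{m_4}=0 .$$
Since $m_3\neq m_4$, it is parametrized by $\theta=a_2$. Since $m_2,m_3,m_4$ take both signs, all three $a_j(\theta)$ are positive on a nonempty open interval $\Sigma$. For any $\theta>0$ let $W_0$ and $g$ be the functions $W$ and $\sum_jg_j$ formed with $(0,a_2(\theta),a_3(\theta),a_4(\theta))$, and put
$$H(\theta)=\frac1{W_0(-m)}\int_{-m}^bW_0\,g\,d\xi .$$

For $\theta\in\Sigma$ and $\delta\in(0,1]$ consider the state in $\M_0$ with
$$Q=\big(\delta,\ \delta+a_2(\theta)/|m_2|,\ a_3(\theta)/|m_3|,\ a_4(\theta)/|m_4|\big).$$
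As $\delta\to0$, the measure $a_1(1+\xi/m)^{a_1-1}d\xi/m$ on $J$ converges to the unit mass at $-m$. Hence $\omega_1\to W_0(-m)/m$. The other $\omega_j$ converge by dominated convergence, so that
$$\Theta(\delta\partial_\delta)=\pi_1+\pi_2\,\delta/Q_2\longrightarrow\frac1{1+mH(\theta)} .$$
Moreover, $\Theta(\partial_\theta)$ is bounded for $\theta$ in compact subsets of $\Sigma$, uniformly in $\delta$. Suppose that $H(\theta_1)\neq H(\theta_2)$ for some $\theta_1<\theta_2$ in $\Sigma$. Then the integral of $\Theta$ over the boundary of $[\theta_1,\theta_2]\times[\delta,1]$ has the size of $\log(1/\delta)$, and we are done.

\emph{Step 4.} It remains to show that $H$ is not constant on $\Sigma$. As $H$ is real analytic on $(0,\infty)$, it is enough to prove that $H(\theta)\to\infty$ as $\theta\to\infty$.

Fix $\theta_0\in\Sigma$ and let $d_j=\partial_\theta a_j$. Then $g=g|_{\theta_0}+(\theta-\theta_0)h$ with $h=\sum_{j\ge2}d_j/(m_j(\xi+m_j))$. Since $\sum d_j=\sum d_j/m_j=0$,
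$$-\xi h(\xi)=\sum_{j\ge2}\frac{d_j}{\xi+m_j}=\frac{C_0\,\xi}{\prod_{j\ge2}(\xi+m_j)}$$
for some constant $C_0$. Because $d_2=1$, we have $h\to+\infty$ as $\xi\uparrow b$. Therefore $h>0$ on $J$, and $g>0$ on $J$ for $\theta\ge\theta_0$. As in \eqref{W} we have $W_0'=-\xi gW_0$, and $W_0(0)=1$, $W_0(b)=0$. It follows that
$$\int_{-m}^bW_0\,g\,d\xi\ge\frac1b\int_0^b\xi gW_0\,d\xi=\frac1b,\qquad \log W_0(-m)=\int_{-m}^0\xi g\,d\xi\to-\infty\quad(\theta\to\infty).$$
This proves the claim.
\end{proof}

Now fix an admissible path. The functions $a_i$, $\gamma_i$ and $\gamma_0=\lambda'/\lambda$ are $1$-periodic in $\tau$. By \eqref{a} there is $a_*>0$ with $a_*\le a_i\le1-a_*$. Put $R=1+\max_i|m_i|$, and for $u\in\R^N$ let
$$\E(u)=\sum_j\frac{a_j}{m_j}u_j,\qquad f_i(u)=u_i-m_i\E(u)-\gamma_i\xi .$$
The inequality in the definition of admissibility is used only in the next lemma. It produces profiles in which every species is depleted on both sides of its core.

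\begin{Lem}\label{lem:profile}
There are continuous functions $U_i(\tau,\xi)$ on $\R\times[-R,R]$, $1$-periodic in $\tau$ and smooth away from the cores, with the following properties.
\begin{itemize}
\item[a)] For $\xi\neq\xi_i$ the derivative $\partial_\xi U_i$ is continuous in $(\tau,\xi)$ and locally absolutely continuous in $\xi$, and
\begin{equation}\label{profile}
(\xi+m_i)\partial_\xi U_i=f_i(U).
\end{equation}
\item[b)] We have $|\partial_\xi U_i|\le C|\xi-\xi_i|^{a_*-1}$, and $\partial_\xi U_i\to-\infty$ as $\xi\to\xi_i$, uniformly in $\tau$.
\end{itemize}
\end{Lem}

\begin{proof}
In this proof a prime denotes $\partial_\xi$. Let $G=W\sum_i\gamma_ig_i$, so that $\int_JG<0$. Define
$$P(\xi)=\frac12\int_\xi^{\xi_+}G-\frac12\int_{\xi_-}^\xi G\quad\text{on }J,\qquad P(\xi)=\pm L-\int_0^\xi G\quad\text{for }\pm\xi>\pm\xi_\pm .$$
Then $P'=-G$ away from the cores. For a large constant $L$, the one-sided limits at all cores satisfy
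\begin{equation}\label{sign}
\sigma_iP(\xi_i\pm0)\le-c<0 .
\end{equation}
For the two limits taken from within $J$ this is exactly the condition $\int_JG<0$.

Put $r=P/W$, which is integrable. On each side of $\xi_i$ let $\zeta_i$ be a primitive of $-(m_ir+\gamma_i)/(\xi+m_i)$, for the moment the one vanishing at $\pm R$. It is absolutely continuous across the other cores, and $|\zeta_i|\le C|\xi-\xi_i|^{-a_i}$. Hence
$$U_i=(\xi+m_i)\zeta_i+m_i\int_0^\xi r+\gamma_i\xi$$
is continuous and $U_i'=\zeta_i$. Equation \eqref{profile} holds if $Z=\E(U)-\int_0^\xi r$ vanishes. Away from the cores, \eqref{W} gives
$$Z''=-r\,\frac{W'}W-\sum_i\gamma_ig_i-r'=-\frac{P'+G}{W}=0 .$$
So $Z$ is continuous and affine between the cores. Since $N\ge2$, it is a linear combination of the positive and negative parts of the functions $\xi+m_i$, with coefficients that are smooth and periodic in $\tau$. We can therefore achieve $Z=0$ by changing the constants of integration in the $\zeta_i$.

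Now $Z'=0$ shows that $\zeta_i-m_ir/a_i$ is bounded near $\xi_i$. By \eqref{sign}, $m_ir\to-\infty$ as $\xi\to\xi_i$, which proves b).
\end{proof}

\section{Well-posedness and solutions near the neutral states}\label{sec:sol}

\subsection{Well-posedness}
By a \emph{bounded solution} on the line we mean nonnegative densities $q_i$ which, on compact time intervals, are bounded and have bounded support, and whose primitives $M_i$ are Lipschitz and satisfy \eqref{H} almost everywhere. In this subsection the $m_i\neq0$ are arbitrary.

We need uniqueness in a local form.

\begin{Lem}\label{lem:unique}
Let $M$ and $\tilde M$ be Lipschitz solutions of \eqref{H} on $\{|x|\le x_*(t),\ 0\le t\le t_1\}$, where $x_*\in C^1$ is positive. Assume that $\dot x_*+|m_iE|\le0$ at $x=\pm x_*$ for all $i$, where $E$ is the field of $M$. If $M=\tilde M$ at $t=0$, then $M=\tilde M$.
\end{Lem}

\begin{proof}
The difference $v=\tilde M-M$ satisfies $\partial_tv_i+m_iE\partial_xv_i=-m_i\partial_x\tilde M_i\sum_j\sigma_jv_j$. Multiply by $v_i$ and integrate over $|x|\le x_*$. The boundary terms have the good sign, and $\partial_xE$ and $\partial_x\tilde M$ are bounded. Thus $\frac d{dt}\int|v|^2\le C\int|v|^2$.
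\end{proof}

\begin{Pro}\label{pro:wp}
Let $E_\infty\in C^1([0,\infty))$, and let $q^0\ge0$ be bounded with compact support.
\begin{itemize}
\item[a)] There is a unique maximal bounded solution on an interval $[0,t^+)$. If $t^+<\infty$, then $\|q(t)\|_\infty\to\infty$ as $t\to t^+$.
\item[b)] If the $m_i$ have the same sign or take at most two values, then $t^+=\infty$ and $q$ is uniformly bounded.
\item[c)] If $E_\infty=0$ and $\int\rho^0=0$, then $q(t)$ is supported in the convex hull of the support of $q^0$.
\end{itemize}
\end{Pro}

\begin{proof}
For mollified data, Theorem \ref{thm:local} gives a $C^1$ solution $M$, and \eqref{LV} holds. So $q\ge0$, and $\|q(t)\|_\infty\le2\|q^0\|_\infty$ for $t\le c/\|q^0\|_\infty$. We remove the mollification by the Arzel\`a-Ascoli theorem; here $E$ converges uniformly and $q$ weakly. Lemma \ref{lem:unique} gives uniqueness, and a) follows.

For b), add up the species with equal mobility. If all signs agree, then $\dot q_i\le0$ by \eqref{LV}. For two species of opposite sign, $\dot q_\pm=|m_\pm|q_\pm(q_\mp-q_\pm)$, so the maximum of the two densities does not increase. These bounds pass to the limit.

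In case c) we have $\partial_tE=-\kappa(q)E$. Outside the convex hull $E$ vanishes initially, hence for all times, and there $\partial_tM=0$.
\end{proof}

\subsection{Self-similar variables}
We return to the setting of Lemma \ref{lem:profile}. Let $\eta>0$ be small, and evaluate all functions of $\tau$ at $\tau=\eta s$. Introduce $s\ge0$ and $\xi\in[-R,R]$ by
$$t=\int_0^s\frac{ds'}{\lambda(\eta s')},\qquad x=X(s)\xi,\qquad X(s)=\frac{e^{-s}}{\lambda(\eta s)} .$$
Since $\beta>1$, the limit $s\to\infty$ corresponds to a finite time $T$. We look for a solution of the form
\begin{equation}\label{ansatz}
M_i=\sigma_i\int_s^\infty a_i\,e^{-s'}ds'+Q_iX\,\big(\xi+\eta u_i(s,\xi)\big),\qquad
E_\infty=\int_s^\infty\Big(1-\sum_ia_i\Big)e^{-s'}ds' .
\end{equation}
For a path in $\M_0$ we have $E_\infty=0$. Neutrality of $Q$ gives
\begin{equation}\label{qE}
q_i=Q_i\,(1+\eta\,\partial_\xi u_i),\qquad E=e^{-s}\big(1+\eta\,\E(u)\big).
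\end{equation}
Using $\sigma_ia_ie^{-s}=m_iQ_iX$ and $\partial_sX=-(1+\eta\gamma_0)X$, we find that \eqref{H} is equivalent to
\begin{equation}\label{u}
\partial_su_i+V_i\,\partial_\xi u_i=f_i(u)+\eta(\gamma_0-\gamma_i)u_i,\qquad V_i=(1+\eta\gamma_0)\xi+m_i\big(1+\eta\,\E(u)\big).
\end{equation}

We record the equations for the derivatives. Put
$$w_i=\partial_\xi u_i,\qquad p_i=1+\eta w_i,\qquad y_i=\frac{w_i}{p_i},\qquad F_i=\gamma_i+m_i\sum_{j\neq i}\frac{a_j}{m_j}w_j .$$
Along an $i$-characteristic $\dot\xi=V_i$, differentiation of \eqref{u} gives $\dot w_i=-(a_iw_i+F_i)p_i$. Hence $p_i$ does not change sign. Where it is positive, $1/p_i=1-\eta y_i$, and $y_i$ solves the linear equation
\begin{equation}\label{y}
\dot y_i=-(a_i-\eta F_i)y_i-F_i .
\end{equation}
Along the same curve the other components satisfy
\begin{equation}\label{cross}
\dot u_j=(m_i-m_j)\big(1+\eta\,\E(u)\big)w_j+f_j(u)+\eta(\gamma_0-\gamma_j)u_j,\qquad j\ne i .
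\end{equation}

\subsection{Solutions along an admissible path}

\begin{Pro}\label{pro:main}
For all sufficiently small $\eta$, system \eqref{u} has a Lipschitz solution on $[0,\infty)\times[-R,R]$ with
$$|u-U(\eta s,\xi)|\le1,\qquad 0\le p_i\le2,$$
and such that the functions $p_i(0,\cdot)$ are H\"older continuous.
\end{Pro}

\begin{proof}
We solve backward from $s=S\ge1$ and then let $S\to\infty$. The symbol $o(1)$ denotes quantities which tend to zero as $\eta\to0$, uniformly in $S$, $s$ and $\xi$.

\emph{Step 1. The backward problem.} At $s=S$ we prescribe
$$u_i(S,\xi)=U_i(\eta S,0)+\int_0^\xi\max\Big\{\partial_\xi U_i(\eta S,\xi'),-\frac1{2\eta}\Big\}\,d\xi' .$$
By Lemma \ref{lem:profile} this function is $C^1$ and equals $U_i+o(1)$. On the lateral sides we prescribe
$$u_i(s,\pm R)=U_i(\eta s,\pm R)+e^{s-S}\big(A_i^\pm+B_i^\pm(s-S)\big),$$
with constants determined by the compatibility conditions of order zero and one. By \eqref{profile} these constants are $o(1)$. On the sides $\pm V_i\ge1/2$, so all characteristics enter the strip as $s$ decreases. Theorem \ref{thm:local} gives a $C^1$ solution for $s$ near $S$. Solving \eqref{u} for $w_i$ on the sides, we see that there $w_i=\partial_\xi U_i+o(1)$ and that $w_i$ is Lipschitz in $s$, uniformly in $S$.

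Let $K_1=1+\max\{0,\sup_{i,\tau,\xi}\partial_\xi U_i\}$. Suppose that the solution exists on $[s_0,S]$, where $s_0\ge0$, and satisfies there
\begin{equation}\label{boot}
|u-U|\le1,\qquad w_i\le K_1\quad(i=1,\dots,N).
\end{equation}
In Steps 2--4 we show that both inequalities are then strict, provided $\eta$ is small independently of $s_0$ and $S$.

Follow the $i$-characteristic from $(s,\xi)$ forward until it reaches a lateral side or $s=S$. We call that point its \emph{exit}, and denote the elapsed time by $\ell_i(s,\xi)$. Since $p_i>0$ at the exit, $p_i>0$ everywhere. By \eqref{boot} we have $V_i=\xi-\xi_i+O(\eta)$. Hence, for fixed $d>0$ and small $\eta$, a characteristic with $|\xi-\xi_i|\ge d$ moves away from its core, and
\begin{equation}\label{exit}
\ell_i(s,\xi)\le \ell(d):=2\log(2R/d)\qquad\text{if }|\xi-\xi_i|\ge d .
\end{equation}
Fix $d_0\in(0,1)$ smaller than half the distance between any two cores.

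\emph{Step 2. We show that $u=U+o(1)$.} Let $\vartheta>0$. Truncating $\partial_\xi U_i$ from below and mollifying, we obtain from Lemma \ref{lem:profile} a smooth $\tilde U$, periodic in $\tau$, with
$$|\tilde U-U|\le\vartheta,\qquad|(\xi+m_i)\partial_\xi\tilde U_i-f_i(\tilde U)|\le\vartheta .$$
Put $v=u-\tilde U(\eta s,\xi)$. Along an $i$-characteristic we have $|\dot v_i-v_i+m_i\E(v)|\le\vartheta+C_\vartheta\eta$, and at the exit $|v_i|\le\vartheta+o(1)$. Integrating back from the exit gives
$$|v_i(s,\xi)|\le|m_i|\big(1-e^{-\ell_i(s,\xi)}\big)\|\E(v)\|_\infty+2\vartheta+o(1).$$
Each $\xi$ has distance at least $d_0$ from at least one core. Using \eqref{exit} and $\sum_ia_i\le1$, we get
$$\|\E(v)\|_\infty\le\big(1-a_*e^{-\ell(d_0)}\big)\|\E(v)\|_\infty+C\vartheta+o(1).$$
Hence $\|v\|_\infty\le C\vartheta+o(1)$. Since $\vartheta$ is arbitrary, the claim follows.

\emph{Step 3. We show that, for fixed $d>0$,}
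\begin{equation}\label{far}
w_i=\partial_\xi U_i+o(1)\qquad\text{for }|\xi-\xi_i|\ge d .
\end{equation}
Consider the $i$-characteristic from such a point to its exit. By \eqref{cross} and \eqref{exit}, the integral of $(1+\eta\E(u))w_j$ along it is bounded for $j\neq i$. Since $w_j\le K_1$, this implies $\int|w_j|\,ds\le C_d$. Thus $\int|F_i|\,ds\le C_d$. At the exit $w_i=\partial_\xi U_i+o(1)$, so \eqref{y} shows that $|y_i|\le C_d$ along the curve.

On this curve $\tau$ varies by $O(\eta)$. We freeze it in $U$ and in the coefficients, and put
$$b_j=\frac{m_ia_j}{m_j(m_i-m_j)},\qquad Y=y_i+\sum_{j\neq i}b_ju_j,\qquad Y^0=\partial_\xi U_i+\sum_{j\neq i}b_jU_j .$$
In \eqref{y} and \eqref{cross} the leading terms containing $w_j$ cancel, and we get
$$\dot Y=-a_iy_i-\gamma_i+\sum_{j\ne i}b_jf_j(u)$$
up to an error whose $L^1$ norm along the curve is $o(1)$. In the same way \eqref{profile} gives
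$$(\xi+m_i)\partial_\xi Y^0=-a_i\partial_\xi U_i-\gamma_i+\sum_{j\ne i}b_jf_j(U).$$
In particular, $Y^0$ is $C^1$ across the other cores, with derivative bounded by $C_d$ for $|\xi-\xi_i|\ge d$.

By Step 2, $Y-Y^0=y_i-\partial_\xi U_i+o(1)$. Hence $\frac d{ds}(Y-Y^0)=-a_i(Y-Y^0)$, again up to an error of $L^1$ norm $o(1)$. At the exit $Y-Y^0=o(1)$, so this holds along the whole curve. As $w_i=y_i/(1-\eta y_i)$, we obtain \eqref{far}.

\emph{Step 4. The neighbourhood of a core.} Apply \eqref{far} with $d=d_0$ to the species $j\neq i$. We obtain a constant $K_0$, independent of $\eta$, with $|F_i|\le K_0$ for $|\xi-\xi_i|\le d_0$. Put $K=4K_0/a_*$. By Lemma \ref{lem:profile}\,b) we can fix $d\in(0,d_0)$ such that $\partial_\xi U_i\le-K-1$ for $0<|\xi-\xi_i|\le d$. Let $\eta$ be so small that $\eta K_0\le a_*/4$ and $2\eta K<1$.

Follow an $i$-characteristic starting in $|\xi-\xi_i|\le d$ forward until it leaves this strip or reaches $s=S$. At that point $y_i\le w_i<-K$, by \eqref{far} or by the choice of the data. Wherever $y_i\le-K$ in the strip, \eqref{y} gives
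$$\dot y_i\ge\frac{a_*}2|y_i| .$$
So, going backward, $y_i$ stays below $-K$ and $|y_i|$ grows at least at the rate $a_*/2$. In particular $w_i<0$ in the strip.

Together with Steps 2 and 3, this shows that \eqref{boot} is strict. Moreover $-1/\eta<w_i\le K_1$, so the $C^1$ norm stays bounded. By continuity and Theorem \ref{thm:local}, the solution exists and satisfies \eqref{boot} on $[0,S]$.

From now on $\eta$ is fixed, with $\eta K_1\le1$, and constants may depend on $\eta$ but not on $S$. We have shown that $u$ is Lipschitz with such a constant, and that $0<p_i\le2$. The growth of $|y_i|$ and \eqref{exit} also give
\begin{equation}\label{decay}
p_i(s,\xi)\le Ce^{-a_*\ell_i(s,\xi)/2}.
\end{equation}

\emph{Step 5. H\"older continuity at $s=0$.} Take two points at a small distance $h\ge e^{-S}$. Let $\ell\le\tilde\ell$ be the exit times of their $i$-characteristics, and let $c_0>0$ be a small constant. If $\ell\ge c_0\log(1/h)$, then by \eqref{decay} both values of $p_i$ are at most $Ch^{c_0a_*/2}$.

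Let $\ell<c_0\log(1/h)$. On $[0,\ell]$ the two curves stay within the distance $he^{C\ell}\le h^{3/4}$. Since $\ell<S/2$, the first curve exits through a lateral side, and the second follows within a time $Ch^{3/4}$. Hence the values of $1/p_i$ at time $\ell$ are bounded and differ by at most $Ch^{3/4}$. On either curve, \eqref{y} yields
$$\frac1{p_i(0)}=\frac{e^{A(\ell)}}{p_i(\ell)}-\int_0^\ell a_ie^{A}\,ds,\qquad A(s)=\int_0^s(a_i-\eta F_i)\,ds' .$$
Here $|A|\le C\ell$. By \eqref{cross} we can write $A=\int G_0\,ds'+\sum_{j\ne i}\int G_j\,du_j$, with bounded Lipschitz functions $G_j(s,\xi)$. If a tilde marks the values on the second curve, then
$$\int G_j\,du_j-\int\tilde G_j\,d\tilde u_j=\int(G_j-\tilde G_j)\,du_j+\big[\tilde G_j(u_j-\tilde u_j)\big]-\int(u_j-\tilde u_j)\,d\tilde G_j .$$
Therefore $|A-\tilde A|\le C(1+\ell)h^{3/4}$ on $[0,\ell]$. The two values of $1/p_i(0)$ thus differ by at most $C(1+\ell)^2e^{C\ell}h^{3/4}\le Ch^{1/2}$, if $c_0$ is small. Since $p_i\le2$, the same bound holds for $p_i(0)$.

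In both cases the values of $p_i(0,\cdot)$ differ by at most $Ch^\alpha$, with $C$ and $\alpha>0$ independent of $S$.

\emph{Step 6. The limit.} Along a sequence $S\to\infty$ the solutions converge locally uniformly, and their derivatives converge weakly$^*$. The limit solves \eqref{u} and inherits the bounds. The estimate of Step 5 now holds for all small $h$.
\end{proof}

\section{Blow-up and the quasineutral limit}\label{sec:blow}

\subsection{Finite-time blow-up}
Fix an admissible path and a small $\eta$. Let $M$ be given by \eqref{ansatz} and Proposition \ref{pro:main}. It is a locally Lipschitz solution of \eqref{H} for
$$0\le t<T,\qquad x\in I_t=[-x_*(t),x_*(t)],\qquad x_*=RX .$$
We have $\dot x_*=-(1+\eta\gamma_0)Re^{-s}$. Since $u$ is bounded independently of $\eta$, \eqref{qE} gives
\begin{equation}\label{cone}
\dot x_*+|m_iE|\le-\tfrac12e^{-s},\qquad 0\le q_i\le2Q_i,\qquad\frac1{|I_t|}\int_{I_t}q_i\,dx\ge\tfrac12Q_i .
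\end{equation}
Here $Q_i(\eta s)$ and $\lambda(\eta s)$ are comparable to $\beta^{\eta s}$, and hence to $(T-t)^{-1}$.

Extend $q_i(0,\cdot)$ from $I_0$ to nonnegative H\"older continuous functions $q_i^0$ on $\R$ with compact support. Species of both signs are available. By adding bumps to the left and to the right of $I_0$, we can thus arrange that
$$\int_{-\infty}^{-x_*(0)}\rho^0\,dx=\sum_i\sigma_iM_i(0,-x_*(0)),\qquad\int_\R\rho^0\,dx=0 .$$
Then $\int_{-\infty}^xq_i^0=M_i(0,x)+k_i$ on $I_0$, with constants satisfying $\sum_i\sigma_ik_i=0$. We replace $M_i$ by $M_i+k_i$, which does not affect \eqref{H}.

By \eqref{cone} and Lemma \ref{lem:unique}, the maximal solution with data $q^0$ coincides with $M$ on $I_t$ for $t<\min\{t^+,T\}$. The last inequality in \eqref{cone} now implies
\begin{equation}\label{tplus}
t^+\le T<\infty .
\end{equation}

\begin{The}\label{thm:four}
Let $n\ge1$, and assume that the $m_i$ take both signs and at least four different values. Then there are nonnegative, radial, compactly supported and H\"older continuous data on $\R^n$, of total charge zero, such that the maximal bounded radial solution of \eqref{DP} has a finite lifespan $t^+$, and
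$$\|q(t)\|_\infty\to\infty\qquad\text{as }t\to t^+ .$$
\end{The}

\begin{proof}
Select four species with distinct mobilities of both signs, and give the others zero data. By Lemma \ref{lem:path} there is an admissible path in $\M_0$, so $E_\infty=0$. The solution on the line blows up by \eqref{tplus} and Proposition \ref{pro:wp}\,a). After a translation, Proposition \ref{pro:wp}\,c) shows that it stays supported in a compact subset of $(1,\infty)$.

Denote this solution by $\hat q$ and its field by $\hat E$. For $x\in\R^n$ put
$$y=\frac{|x|^n}n,\qquad q_i(t,x)=\hat q_i(t,y),\qquad E(t,x)=\hat E(t,y)\frac x{|x|^n}.$$
Then $\dv E=\partial_y\hat E$ and $\dv(q_iE)=\partial_y(\hat q_i\hat E)$. This substitution identifies radial solutions of \eqref{DP} with solutions on the line supported in $y\ge0$, and the theorem follows.
\end{proof}

\begin{The}\label{thm:three}
On the line the following are equivalent.
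\begin{itemize}
\item[a)] For every $E_\infty\in C^1([0,\infty))$, all maximal bounded solutions are global.
\item[b)] The $m_i$ have the same sign or take at most two values.
\end{itemize}
If \emph{b)} fails, then for every $k\in\mathbb N$ blow-up occurs for some H\"older continuous data and some $E_\infty\in C^k([0,\infty))$ with compact support.
\end{The}

\begin{proof}
By Proposition \ref{pro:wp}, b) implies a). If b) fails, select three species with distinct mobilities of both signs, and take the path in $\M$ from Lemma \ref{lem:path}. Since $\partial_t=\lambda\partial_s$, the applied field in \eqref{ansatz} satisfies
$$|\partial_t^jE_\infty|\le C_j\beta^{j\eta s}e^{-s},\qquad j\ge0 .$$
Choose $\eta$ with $k\eta\log\beta<1$. Then $E_\infty$, extended by zero for $t\ge T$, is of class $C^k$, and \eqref{tplus} applies.
\end{proof}

\subsection{Vanishing Debye length}
For $\e>0$ and nonnegative data in $L^1\cap L^\infty$, the usual contraction argument with the heat kernel gives a unique maximal solution $q^\e$ of \eqref{NPP} on an interval $[0,t_\e^+)$. It is nonnegative, smooth for $t>0$, and radial if the data are radial. It can be continued as long as it stays bounded.

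\begin{The}\label{thm:debye}
Let $n\ge1$, and assume that the numbers $D_iz_i$ take both signs and at least four different values. For the data constructed in Theorem \ref{thm:four} there are $T,\delta,\e_0>0$ such that
$$\sup_{t<\min\{T,\,t_\e^+\}}\|q^\e(t)\|_\infty\ge\e^{-\delta}\qquad\text{for }0<\e<\e_0 .$$
\end{The}

\begin{proof}
\emph{Step 1.} We keep $M$, $I_t$ and $T$ from above, translated as in the last proof, and work in the variable $y=|x|^n/n$. Only the four selected species are present. Put $\Lambda=\e^{-\delta}\ge2$ and suppose that $q_i^\e\le\Lambda$ for $t<\min\{T,t_\e^+\}$. Then $t_\e^+\ge T$.

Let $s_1$ be the first time with $Q_1(\eta s_1)=4\Lambda$. With constants independent of $\e$ and $\delta$, we have for $s\le s_1$
\begin{equation}\label{poly}
e^{s}\le C\Lambda^C,\qquad|I_t|^{-1}\le C\Lambda^C,\qquad q_i\le C\lambda\le C\Lambda\quad\text{on }I_t .
\end{equation}
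Let $M_i^\e=\int_0^yq_i^\e$, $E^\e=\sum_j\sigma_jM_j^\e$ and $v=M^\e-M$. Then $v=0$ at $t=0$, and on $I_t$
\begin{equation}\label{visc}
\partial_tv_i+m_iE^\e\partial_yv_i=-m_iq_i\sum_j\sigma_jv_j+\e D_i(ny)^{2-2/n}\partial_yq_i^\e,\qquad|\partial_yv_i|\le C\Lambda .
\end{equation}
By \eqref{cone} there is $c_1\in(0,1)$ such that $\dot x_*+|m_iE^\e|\le0$ as long as
\begin{equation}\label{small}
\|v\|_{L^\infty(I_t)}\le c_1e^{-s}.
\end{equation}

\emph{Step 2.} Assume \eqref{small} and $s\le s_1$. We estimate $v$ in the Lebesgue space with the large exponent $\Lambda$, which compensates for the poor bound $|\partial_yE^\e|\le C\Lambda$. Put $Z^\Lambda=\sum_i\int_{I_t}|v_i|^\Lambda$, and multiply \eqref{visc} by $\psi_i=|v_i|^{\Lambda-2}v_i$.

The boundary terms from the transport and from the motion of $I_t$ have the good sign. The remaining transport term is at most $\Lambda^{-1}\|m_i\partial_yE^\e\|_\infty Z^\Lambda\le CZ^\Lambda$. The first term on the right contributes at most $C\lambda Z^\Lambda$. We integrate the last term by parts and use $|v_i|\le1$. It is bounded by
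$$C\e\Lambda\Big(\sup_{I_t}|\psi_i|+\int_{I_t}|\partial_y\psi_i|\Big)\le C\e\Lambda\big(|I_t|^{-1}+\Lambda^2\big)\int_{I_t}|v_i|^{\Lambda-2}\le C\e\Lambda^CZ^{\Lambda-2}.$$
Altogether,
$$\frac d{dt}Z^2\le C(1+\lambda)Z^2+C\e\Lambda^C .$$
Since $\int_0^t\lambda\,dt'=s$, Gronwall's lemma and \eqref{poly} give $\|v\|_{L^2(I_t)}^2\le CZ^2\le C\e\Lambda^C$.

\emph{Step 3.} We interpolate with the Lipschitz bound in \eqref{visc} and get
$$\|v\|_{L^\infty(I_t)}\le C\big(\Lambda\|v\|_{L^2}^2\big)^{1/3}+C|I_t|^{-1/2}\|v\|_{L^2}\le C\e^{1/3}\Lambda^C .$$
Now choose $\delta$, and then $\e_0$, small. By \eqref{poly} the right-hand side is then less than $\frac12c_1e^{-s}$ and less than $\frac14|I_t|$. By continuity, \eqref{small} holds up to $s_1$. At that time \eqref{cone} gives
$$\frac1{|I_t|}\int_{I_t}q_1^\e\,dy\ge2\Lambda-\frac{2\|v\|_{L^\infty(I_t)}}{|I_t|}>\Lambda .$$
This contradicts $q_1^\e\le\Lambda$.
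\end{proof}

\begin{appendix}
\section{Diagonal hyperbolic systems}

We state the classical local theory used above; see \cite[Chapters 1 and 4]{LY}. Consider
\begin{equation}\label{diag}
\partial_tu_i+V_i(t,x,u)\,\partial_xu_i=h_i(t,x,u),\qquad i=1,\dots,N,
\end{equation}
with real coefficients of class $C^1$.

\begin{The}\label{thm:local}
Assume one of the following.
\begin{itemize}
\item[a)] The problem is posed on $\R$, the coefficients do not depend on $x$, and the initial data are $C^1$ with compactly supported derivative.
\item[b)] The problem is posed on a compact interval, and all $u_i$ are prescribed as $C^1$ functions at $t=0$ and on both lateral sides. On the left side $V_i>0$ and on the right side $V_i<0$, for all $i$. At the two corners the data agree and satisfy \eqref{diag}.
\end{itemize}
Then \eqref{diag} has a unique $C^1$ solution for small $t>0$. It can be continued as long as $u$ and $\partial_xu$ stay bounded. Along the $i$-characteristics, $\partial_xu_i$ is continuously differentiable and satisfies the equation obtained by differentiating \eqref{diag} formally with respect to $x$.
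\end{The}

In the proof of Proposition \ref{pro:main}, case b) is applied with $t=S-s$.
\end{appendix}

\end{document}
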